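\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GPf}{GPf}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\pfister}[1]{\langle\!\langle #1\rangle\!\rangle}

\subjclass[2020]{11E04, 11E81, 05C20}

\keywords{quadratic form, Witt ring, iterated Laurent series field, Pfister numbers, tournament, cancellation pattern}

\title{Pfister Numbers and Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Ofek and Reichstein recently showed that, over the fields $K_m=\C((t_1))\cdots((t_m))$, the largest $d$-Pfister number of a form of dimension $\leqslant n$ in $I^d(K_m)$ exceeds $n^2/(9\cdot 4^d\log_2(n))$ whenever $d\geqslant 3$ and $n\geqslant 2^{d+4}$. We give a short proof of this theorem, with $2$ in place of $9$. We attach a form in $I^3(K_k)$ to every tournament on $k$ vertices, and observe that the tournament can be recovered from the way the entries cancel in any expression of this form as a sum of Pfister forms. The only result we quote is Springer's description of the Witt ring of $K_m$.
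\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $\neq 2$ and let $I(F)$ be the fundamental ideal of its Witt ring $W(F)$. Every class in $I^d(F)$ is a signed sum of $d$-fold Pfister forms, and the Pfister number $\Pf_d(q)$ records how many are needed for the class of $q$. Brosnan, Reichstein and Vistoli~\cite{BRV10} showed that, when $F$ is allowed to vary freely, $\Pf_3(q)$ can be exponential in $\dim(q)$. This note is about the fields
\[
  K_m=\C((t_1))\cdots((t_m)),
\]
where $\C$ may be any quadratically closed field of characteristic $\neq 2$, and about the function
\[
  \Pf_d(n)=\sup\{\,\Pf_d(q)\mid m\geqslant 1,\ [q]\in I^d(K_m),\ \dim(q)\leqslant n\,\}.
\]
For $d\leqslant 2$ this function is linear, by the work of Parimala, Suresh and Tignol~\cite{PST09}. For larger $d$ there are polynomial upper bounds: $\Pf_3(n)\leqslant n^2/8$ is due to Raczek~\cite[Theorem 1.13]{Rac13}, and $\Pf_d(n)=O(n^{d-1})$ to Lorenz~\cite[Theorem 7.6]{Lor23}. Only linear lower bounds were available until Huang, Ofek and Reichstein~\cite[Theorem 1.2]{HOR26} proved that $\Pf_d(n)>n^2/(9\cdot 4^d\log_2(n))$ for $d\geqslant 3$ and $n\geqslant 2^{d+4}$. Our purpose is to give a simpler proof of their theorem. It also yields a better constant.

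\begin{theorem}\label{thm:main}
If $d\geqslant 3$ and $n\geqslant 2^{d+4}$ are integers, then
\[
  \Pf_d(n)>\frac{n^2}{2\cdot 4^d\log_2(n)}.
\]
\end{theorem}

\noindent
In Section~\ref{sec:general} we prove this in a stronger form, which allows scaled Pfister forms as summands. That version contains both \cite[Theorem 7.1]{HOR26} and \cite[Theorem 8.1]{HOR26}.

\smallskip
The proof in~\cite{HOR26} begins with $d=3$. It translates the problem into the language of Reed--Muller codes and estimates the number of codewords of weight $n$ from both sides. The lower estimate uses duality for Reed--Muller codes, the formula for the number of self-dual codes, a sieve to discard the codes containing a word of weight $2$, and a count of spanning matrices. The upper estimate sorts codewords by \emph{cancellation patterns}, attaches a parameterization space to each pattern, and bounds the dimension of this space. The passage to $d>3$ relies on a result of Lorenz.

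We keep the idea of counting cancellation patterns, which is due to Huang, Ofek and Reichstein, but we need neither of the two estimates. Instead,
\begin{itemize}
  \item we write down one form $q_A$ of dimension $2k+2$ in $I^3(K_k)$ for each of the $2^{\binom k2}$ tournaments $A$ on $k$ vertices (Lemma~\ref{lem:I3}), and
  \item we show by a direct computation that a cancellation pattern for $q_A$ determines $A$ (Lemma~\ref{lem:count}).
\end{itemize}
Thus there are at least as many patterns as tournaments, and this gives the case $d=3$. The general case follows by the pigeonhole principle (Lemma~\ref{lem:lift}). This last step is Lorenz's argument, which we include in full.

\subsection*{AI disclosure} This note was written by the AI assistant Claude.

\section{Background}\label{sec:background}

\subsection{Pfister numbers}
A \emph{scaled $d$-fold Pfister form} over $F$ is a form
\[
  \langle c\rangle\otimes\pfister{c_1,\dots,c_d}=\langle c\rangle\otimes\langle 1,-c_1\rangle\otimes\cdots\otimes\langle 1,-c_d\rangle,
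  \qquad c,c_1,\dots,c_d\in F^\times.
\]
For $[q]\in I^d(F)$, let $\GPf_d(q)$ be the least number of such forms whose classes add up to $[q]$. The Pfister number $\Pf_d(q)$ is defined in the same way, with $c$ restricted to $\pm1$. Hence $\Pf_d(q)\geqslant\GPf_d(q)$. We define $\GPf_d(n)$ by replacing $\Pf_d(q)$ with $\GPf_d(q)$ in the definition of $\Pf_d(n)$. All of these numbers depend only on Witt classes, so it makes no difference whether $q$ is required to be anisotropic.

\subsection{The Witt ring of \texorpdfstring{$K_m$}{Km}}
Let $V_m=\F_2^m$, with standard basis ${\bf e}_1,\dots,{\bf e}_m$. For ${\bf v}=(v_1,\dots,v_m)\in V_m$ put $t^{\bf v}=t_1^{v_1}\cdots t_m^{v_m}$. The group algebra $\F_2[V_m]$ has a basis $\{X_{\bf v}\mid {\bf v}\in V_m\}$ with $X_{\bf v}X_{\bf w}=X_{{\bf v}+{\bf w}}$. Applying Springer's theorem \cite[Corollary VI.1.7]{Lam05} $m$ times gives the following; see \cite[\S2]{PST09}.

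\begin{theorem}[Springer]\label{thm:springer}
The monomials $t^{\bf v}$ represent the square classes of $K_m$, and $[\langle t^{\bf v}\rangle]\mapsto X_{\bf v}$ defines a ring isomorphism $W(K_m)\to\F_2[V_m]$.
\end{theorem}

We identify these two rings. Since $-1$ is a square in $K_m$, the classes of scaled $d$-fold Pfister forms are exactly the elements
\begin{equation}\label{e.cube}
  X_{{\bf v}_0}\prod_{i=1}^d(1+X_{{\bf v}_i})=\sum_{u\in\F_2^d}X_{\alpha(u)},
\end{equation}
where $\alpha(u)={\bf v}_0+u_1{\bf v}_1+\dots+u_d{\bf v}_d$ is an arbitrary affine map $\F_2^d\to V_m$. If $\alpha$ is not injective, then its fibers have even size and \eqref{e.cube} is zero. Otherwise \eqref{e.cube} equals $\mathbf 1_D:=\sum_{{\bf v}\in D}X_{\bf v}$, where $D=\alpha(\F_2^d)$ is a \emph{$d$-flat}, that is, a coset of a $d$-dimensional subspace. So, as in \cite[Corollary 5.3]{HOR26}, $\GPf_d(q)$ is the least number of $d$-flats $D$ such that the elements $\mathbf 1_D$ add up to $[q]$.

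\section{A lower bound on \texorpdfstring{$\GPf_3(n)$}{GPf3(n)}}\label{sec:three}

The goal of this section is the case $d=3$. We state it for a real parameter $x$, so that no rounding is needed later.

\begin{theorem}\label{thm:three}
Let $x\geqslant 128$ be a real number and $k=\lfloor x/2\rfloor-1$. There is a form $q$ over $K_k$ with $[q]\in I^3(K_k)$, $\dim(q)\leqslant x$ and
\[
  \GPf_3(q)>\frac{x^2}{128\log_2(x)}.
\]
\end{theorem}

We will find $q$ in the following family.

\begin{definition}
A \emph{tournament} on $k$ vertices is a $k\times k$ matrix $A=(a_{ij})$ over $\F_2$ such that $a_{ii}=0$ for all $i$ and $a_{ij}+a_{ji}=1$ for all $i\neq j$. There are $2^{\binom k2}$ of them. Let ${\bf a}_1,\dots,{\bf a}_k\in V_k$ be the rows of $A$ and let ${\bf e}=(1,\dots,1)$. We define a form of dimension $2k+2$ over $K_k$ by
\[
  q_A=\langle\, 1,\ t^{\bf e},\ t^{{\bf a}_1},\ t^{{\bf a}_1+{\bf e}_1},\ \dots,\ t^{{\bf a}_k},\ t^{{\bf a}_k+{\bf e}_k}\,\rangle.
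\]
\end{definition}

\begin{lemma}\label{lem:I3}
$[q_A]\in I^3(K_k)$ for every tournament $A$.
\end{lemma}

\begin{proof}
Put $b_i=1+X_{{\bf e}_i}\in I(K_k)$. Expanding modulo $I^3(K_k)$, we get
\begin{align*}
  [q_A]&=1+\prod_i(1+b_i)+\sum_i b_i\prod_{j\neq i}(1+a_{ij}b_j)\\
  &\equiv\Bigl(\sum_i b_i+\sum_{i<j}b_ib_j\Bigr)+\Bigl(\sum_i b_i+\sum_{i<j}(a_{ij}+a_{ji})b_ib_j\Bigr)=0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:count}
Let $l\geqslant 0$ be an integer and $h=k+1+4l$. At most $h^h$ tournaments $A$ on $k$ vertices satisfy $\GPf_3(q_A)\leqslant l$.
\end{lemma}

\begin{proof}
For each such $A$, use \eqref{e.cube} to choose affine maps $\alpha_1,\dots,\alpha_l\colon\F_2^3\to V_k$ with
\[
  [q_A]=\sum_{r=1}^l\sum_{u\in\F_2^3}X_{\alpha_r(u)}.
\]
(If fewer than $l$ maps suffice, take the remaining ones to be constant.) Let ${\bf v}_1,\dots,{\bf v}_{2h}$ be the list
\[
  {\bf 0},\ {\bf e},\quad {\bf a}_1,\ {\bf a}_1+{\bf e}_1,\quad\dots,\quad {\bf a}_k,\ {\bf a}_k+{\bf e}_k,\quad
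  \bigl(\alpha_1(u)\bigr)_{u\in\F_2^3},\quad\dots,\quad\bigl(\alpha_l(u)\bigr)_{u\in\F_2^3},
\]
where $\F_2^3$ is always enumerated in the same order. Then $\sum_sX_{{\bf v}_s}=[q_A]+[q_A]=0$, so every vector occurs in the list an even number of times. Choose a partition $\Pi_A$ of the positions $\{1,\dots,2h\}$ into pairs such that paired positions hold equal vectors. This is our cancellation pattern. The number of partitions of $\{1,\dots,2h\}$ into pairs is $1\cdot3\cdots(2h-1)$, which is at most $h^h$ by the inequality of arithmetic and geometric means. It therefore suffices to show that $\Pi_A$ determines $A$.

Suppose $\Pi_A=\Pi_{A'}$, and mark the data chosen for $A'$ with primes. Fix $i\neq j$ and consider the bilinear form $\beta({\bf v},{\bf w})=v_iw_j$ on $V_k$. Then
\begin{equation}\label{e.key}
  \sum_{s=1}^{2h}\beta({\bf v}_s,{\bf v}'_s)=0,
\end{equation}
because paired positions contribute equal terms. We now evaluate the same sum block by block.

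\smallskip
(1) The first two positions contribute $\beta({\bf 0},{\bf 0})+\beta({\bf e},{\bf e})=1$.

\smallskip
(2) Since $\beta({\bf e}_r,{\bf e}_r)=0$, the next $2k$ positions contribute
\[
  \sum_{r=1}^k\bigl(\beta({\bf a}_r,{\bf a}'_r)+\beta({\bf a}_r+{\bf e}_r,{\bf a}'_r+{\bf e}_r)\bigr)
  =\sum_{r=1}^k\bigl(\beta({\bf a}_r,{\bf e}_r)+\beta({\bf e}_r,{\bf a}'_r)\bigr)=a_{ji}+a'_{ij}.
\]

(3) Each block of eight positions contributes $\sum_{u\in\F_2^3}\beta(\alpha_r(u),\alpha'_r(u))=0$. Indeed, the summand is a polynomial of degree $\leqslant 2$ in three variables, so each of its monomials omits a variable and has sum $0$ over $\F_2^3$.

\smallskip
Thus \eqref{e.key} says that $a'_{ij}=1+a_{ji}=a_{ij}$. As $i\neq j$ were arbitrary, $A'=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Apply Lemma~\ref{lem:count} with $l=\lfloor x^2/(128\log_2(x))\rfloor$. Here
\[
  h\leqslant\frac x2+\frac{x^2}{32\log_2(x)}\leqslant\frac{x^2}{4},
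  \qquad\text{so}\qquad
  h\log_2(h)\leqslant\frac x2\bigl(2\log_2(x)-2\bigr)+\frac{x^2}{16}.
\]
On the other hand, $k>x/2-2$ gives $\binom k2>(x-4)(x-6)/8>x^2/8-5x/4$. Subtracting,
\begin{equation}\label{e.margin}
  \binom k2-h\log_2(h)>x\Bigl(\frac{x}{16}-\log_2(x)-\frac14\Bigr)\geqslant\frac{3x}{4},
\end{equation}
since the expression in parentheses equals $3/4$ at $x=128$ and increases from there on. Hence $2^{\binom k2}>h^h$, and some tournament $A$ has $\GPf_3(q_A)\geqslant l+1$. By Lemma~\ref{lem:I3} and the inequality $2k+2\leqslant x$, the form $q=q_A$ has the required properties.
\end{proof}

\begin{remark}
Like the proof in \cite{HOR26}, ours does not single out a form with large Pfister number. It does make one easy to sample: by \eqref{e.margin}, if the entries of $A$ above the diagonal are chosen by tossing a fair coin, then $q_A$ satisfies Theorem~\ref{thm:three} with probability greater than $1-2^{-3x/4}$.
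\end{remark}

\begin{remark}
The parity computation in \eqref{e.key} and step (3) is the one used in \cite[Lemma 7.7]{HOR26} to bound the dimension of a parameterization space; the authors relate it to \cite[Proposition 1.2]{Rac13}. What is new here is the family $q_A$, for which this computation returns the entries of $A$. The family can be viewed as a twist of the generic form in $I^2$ from \cite[\S\S1--2]{PST09}. That form is Witt equivalent to $\langle1,t^{\bf e}\rangle\perp\langle1,t_1\rangle\perp\dots\perp\langle1,t_k\rangle$, and we have scaled the summand $\langle 1,t_i\rangle$ by $t^{{\bf a}_i}$.
\end{remark}

\section{A lower bound on \texorpdfstring{$\GPf_d(n)$}{GPfd(n)}}\label{sec:general}

\begin{theorem}\label{thm:general}
If $d\geqslant 3$ and $n\geqslant 2^{d+4}$ are integers, then
\[
  \Pf_d(n)\geqslant\GPf_d(n)>\frac{n^2}{2\cdot4^d\log_2(n)}.
\]
\end{theorem}

We need one more lemma. It is an iterated form of one inequality in \cite[Proposition 3.3]{Lor23}, and the proof is Lorenz's comparison of residue forms, carried out for all the new variables at once.

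\begin{lemma}\label{lem:lift}
Let $[q]\in I^3(K_k)$, $d\geqslant3$ and $m=k+d-3$. Then the form $q'=\pfister{t_{k+1},\dots,t_m}\otimes q$ over $K_m$ satisfies $[q']\in I^d(K_m)$ and $\GPf_d(q')\geqslant\GPf_3(q)$.
\end{lemma}

\begin{proof}
The first assertion is clear. Write $V_m=V_k\oplus U$, where $U$ is spanned by ${\bf e}_{k+1},\dots,{\bf e}_m$. Then $[q']=\sum_{{\bf u}\in U}X_{\bf u}[q]$, and the part of $[q']$ supported on the coset ${\bf u}+V_k$ is $X_{\bf u}[q]$.

Let $l=\GPf_d(q')$ and write $[q']=\mathbf 1_{D_1}+\dots+\mathbf 1_{D_l}$ with $d$-flats $D_r$. Since $V_k$ has codimension $d-3$, the direction space of $D_r$ contains a $3$-dimensional subspace of $V_k$. The cosets of this subspace cut $D_r$ into $2^{d-3}$ flats of dimension $3$, each lying in a single coset of $V_k$. Altogether we have $2^{d-3}l$ such flats, and $V_k$ has $2^{d-3}$ cosets. So some coset ${\bf u}+V_k$ contains at most $l$ of them, and the corresponding elements $\mathbf 1_D$ add up to $X_{\bf u}[q]$. Translating by ${\bf u}$ gives $\GPf_3(q)\leqslant l$.
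\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $x=n/2^{d-3}$, so that $128\leqslant x\leqslant n$. Take $q$ from Theorem~\ref{thm:three} and form $q'$ as in Lemma~\ref{lem:lift}. Then $\dim(q')=2^{d-3}\dim(q)\leqslant n$, and
\[
  \Pf_d(n)\geqslant\GPf_d(n)\geqslant\GPf_d(q')\geqslant\GPf_3(q)>\frac{x^2}{128\log_2(x)}\geqslant\frac{n^2}{2\cdot4^d\log_2(n)}.\qedhere
\]
\end{proof}

\end{document}
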